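\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill$\blacksquare$\bigskip}

\title{\Large\bf An optimal stopping problem with foresight for fragmentation processes and branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an optimal stopping problem for a homogeneous fragmentation which cannot be reduced to the tagged fragment. Only one block may remain unstopped at any time, and the controller sees $k$ units of time into the future. For the logarithmic reward and for every power reward we determine, as $k\to\infty$, how much is lost per unit time in comparison with complete foresight. In natural units, with $\beta$ the ratio of the power to its critical value, the loss for $\beta<1$ is
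\[
\frac1k\Big(\frac12\log k+\log\log k+\frac12\log\frac{\pi\sigma^2}{2}-\frac{\log\Gamma(1-\beta)}{\beta}+o(1)\Big).
\]
To first order, this is one third of what is lost by repeatedly committing to the largest block at the horizon. At $\beta=1$ the loss is asymptotic to $0.8540\ldots/k$, and for $\beta>1$ it is exponentially small, with an explicit exponent. The results are proved for a general class of branching random walks, which includes branching Brownian motion.
\end{abstract}

\section{Homogeneous fragmentation processes}

Fragmentation processes model a mass that falls apart at random, its pieces evolving independently of one another. They are close relatives of branching random walks, and the standard account of them is Bertoin \cite{B}. Kyprianou and Pardo \cite{KP} raised the question of how such a process can drive an optimal stopping problem. They took stopping lines as strategies, and solved an example in which the reward is a sum over blocks and each block is stopped according to its own history. These two features reduce the problem to one for a single tagged fragment. In the later work of Kharroubi and Ocello \cite{KO} on branching diffusions, the reward is a product over particles, and different lines of descent can again be optimised separately.

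In this article we treat a problem in which no such separation is possible. The blocks compete for a single place, and the controller can see the whole system $k$ units of time ahead. The problem is elementary when $k=0$, and is the study of the largest fragment when $k=\infty$. In between, it asks how well one can steer through a branching random walk with a bounded horizon. We find the price of finite foresight for large $k$ and for every power reward. There are three regimes, and in the main one we obtain a four-term expansion which depends on the model only through a variance. The result is Theorem \ref{main}.

We begin with notation. Let $\nu$ be a non-zero measure on the non-increasing sequences $\mathbf s=(s_1,s_2,\ldots)$ of non-negative numbers with sum one. We suppose that it does not charge $(1,0,\ldots)$ and that $\int(1-s_1)\nu(\dd\mathbf s)<\infty$. Let $\Pi=\{\Pi(t):t\ge0\}$ be the homogeneous fragmentation, with values in the partitions of $\mathbb N$, which has dislocation measure $\nu$ and no erosion. Informally, a block of mass $x$ is replaced by blocks of masses $xs_1,xs_2,\ldots$ at rate $\nu(\dd\mathbf s)$. We write $(\F_t)$ for the natural filtration, $|B|$ for the mass (asymptotic frequency) of a block $B$, and $B_i(t)$ for the block of $\Pi(t)$ containing $i$.

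The tagged fragment $\xi_t=-\log|B_1(t)|$ is a subordinator without drift. Its Laplace exponent is $\Phi(p)=\int(1-\sum_is_i^{1+p})\nu(\dd\mathbf s)$, and
\begin{equation}\label{moments}
\E\sum_{B\in\Pi(t)}|B|^{1+p}=e^{-t\Phi(p)},\qquad p\ge0.
\end{equation}
There is a unique $\bar p>0$ with $(1+\bar p)\Phi'(\bar p)=\Phi(\bar p)$. Put
\[
\bar c=\Phi'(\bar p),\qquad \bar\sigma^2=-(1+\bar p)^2\Phi''(\bar p).
\]
For power rewards nothing further is required of $\nu$. For the logarithmic reward we make the same assumption as \cite{KP}.

\medskip
{\bf (A1):} $\Phi'(0+)<\infty$.

\section{Stopping lines with foresight}

Stopping lines do for branching systems what stopping times do for a single particle. In the definition used in \cite{B,KP}, the decision to stop a block may depend only on the past of that block. We keep the consistency requirement of that definition and enlarge the information.

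\begin{definition}\rm
Let $k\ge0$. A \emph{stopping line with foresight $k$} is a family $\ell=(\ell(i),i\in\mathbb N)$ of random variables with values in $[0,\infty]$ such that
\begin{itemize}
\item[(i)] $\{\ell(i)\le t\}\in\F_{t+k}$ for all $i$ and $t$;
\item[(ii)] $\ell(j)=\ell(i)$ whenever $\ell(i)<\infty$ and $j\in B_i(\ell(i))$.
\end{itemize}
It is \emph{solitary} if, for every $t$, the set $B(t)=\{i:\ell(i)>t\}$ is a single block of $\Pi(t)$.
\end{definition}

A solitary line thus picks out one line of descent $(B(t),t\ge0)$, and the part of it up to time $t$ must be settled by time $t+k$.

\section{An optimal stopping problem}

We are interested in the values
\begin{equation}\label{problem}
v_k(p,t)=\sup_\ell\E\big[|B(t)|^p\big]\quad(p>0),\qquad v_k(0,t)=\sup_\ell\E\big[\log|B(t)|\big],
\end{equation}
where the suprema are over solitary lines with foresight $k$, and in their rates of decay
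\[
\Lambda_k(p)=-\limsup_{t\to\infty}\frac{\log v_k(p,t)}{pt},\qquad \Lambda_k(0)=-\limsup_{t\to\infty}\frac{v_k(0,t)}{t}.
\]
All our estimates hold equally for the lower limits.

In the language of \cite{KP}, a crusher holds one piece of rock. Whenever the piece breaks, all but one of the resulting pieces must be taken out for good. The piece left at time $t$ is sold at the price $|B(t)|^p$. The operator has a scanner which shows how the rock will break over the next $k$ units of time. Alternatively, there is no scanner, but each decision may be postponed by $k$: the crusher may then hold many pieces, provided that they all come from one block that existed $k$ units earlier.

When $k=0$ one should always keep the largest piece. With complete foresight one ends with the largest block of $\Pi(t)$, and the corresponding rate is
\[
\Lambda_\infty(p)=\begin{cases}\bar c,&0\le p\le1+\bar p,\\ \Phi(p-1)/p,&p\ge1+\bar p.\end{cases}
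\]
We take this formula as the definition of $\Lambda_\infty$. Our aim is to find $\Lambda_k(p)-\Lambda_\infty(p)$.

The first step is to pass to a branching random walk, for which the problem is of interest in its own right. Each individual carries an independent copy of a random mark, which determines the displacements of a non-empty and at most countable set of children. Write $|v|$ for the generation of an individual $v$ and $V(v)$ for its position, the root being at $0$. Put $\psi(\theta)=\log\E\sum_{|v|=1}e^{\theta V(v)}$. We assume the following.

\medskip
{\bf (A2):} (i) $\psi(1)=\psi'(1)=0$ and $\sigma^2:=\psi''(1)>0$.

(ii) For some $\theta_0<1$, we have $\E[(\sum_{|v|=1}e^{\theta V(v)})^2]<\infty$ for all $\theta\ge\theta_0$.

(iii) There is no $d>0$ such that all displacements lie almost surely in $d\mathbb Z$.

(iv) When the reward is logarithmic, $\E\max_{|v|=1}V(v)>-\infty$.

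\medskip
\noindent Condition (i) is the usual normalisation, under which the maximum has speed zero. Binary branching Brownian motion, so normalised and observed at integer times, satisfies (A2).

Let $\G_n$ be generated by the marks of the generations before $n$, together with any independent randomness. A \emph{strategy} is a line of descent $(u_n)$, with $|u_n|=n$, such that $u_n$ is $\G_{n+k}$-measurable. Here $k$ is an integer. For $\beta>0$ let $U_n=\sup\E[e^{\beta V(u_n)}]$, the supremum being over strategies, and define the \emph{loss} by
\[
r_k(\beta)=\frac1\beta\Big(\psi(\beta\vee1)-\limsup_{n\to\infty}\frac{\log U_n}{n}\Big),\qquad
r_k(0)=-\limsup_{n\to\infty}\frac{\sup\E V(u_n)}{n}.
\]

\begin{lemma}\label{reduction}
Give the block $B$ of $\Pi(t)$ the position $(1+\bar p)(\log|B|+\bar ct)$. For all $h>0$ outside a countable set, the blocks at times $0,h,2h,\ldots$ form a branching random walk satisfying {\rm(A2)}, with $\sigma^2=h\bar\sigma^2$. If $\beta=p/(1+\bar p)$ and $k\ge2h$, then
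\[
r_{\lceil k/h\rceil}(\beta)\le h(1+\bar p)\big(\Lambda_k(p)-\Lambda_\infty(p)\big)\le r_{\lfloor k/h\rfloor-1}(\beta).
\]
\end{lemma}

\pf We use the discretisation of Bertoin and Rouault \cite{BR}, the mark of a block being its evolution over the next $h$ units of time. By (\ref{moments}),
\[
\psi(\theta)=h\{\theta\Phi(\bar p)-\Phi(\theta(1+\bar p)-1)\},
\]
which gives (i). For $\theta\ge1/(1+\bar p)$ the sum in (ii) is bounded, since the masses add up to one. Condition (iv) follows from (A1). If $x>0$ is in the support of the L\'evy measure of $\xi$, then both $0$ and $x$ are in the support of $\xi_h$. Hence (iii) holds whenever $h\bar c/x$ is irrational.

A solitary line with foresight $k$, observed at multiples of $h$, is a strategy with foresight $\lceil k/h\rceil$. Conversely, the ancestral blocks of a strategy with foresight $\lfloor k/h\rfloor-1$ define a solitary line with foresight $k$. As $|B(t)|$ is monotone, the rates can be computed along multiples of $h$.
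\QED

We remark that optimal stopping with foresight has been studied for a single particle by Bayraktar and Zhou \cite{BZ} and by Ernst, Rogers and Zhou \cite{ERZ}. The search for good paths in a random tree, by algorithms with bounded lookahead or backtracking, goes back to Karp and Pearl \cite{KaP} and McDiarmid and Provan \cite{MP}. Later work, such as \cite{Al,Pe,BG,LM}, limits the number of individuals examined or retained, and leads to corrections of Brunet--Derrida type. Here the limit is on the horizon. The maximum in generation $k$ is close to $-\frac32\log k$; see \cite{ABR,HS,Ai}, and \cite{KLM} for fragmentations. The rule which moves to the highest individual at the horizon and starts again therefore loses about $\frac32\log k$ in every $k$ steps. We know of no better strategy in the literature, and of no previous lower bound of this order on the loss.

\section{Solution of the optimal stopping problem}

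We first describe the mechanism informally. Measure the value of a population by the limit of its derivative martingale. At age $t$, a population of value one produces individuals whose descendants have value greater than $y$ at a rate close to $(\sigma\sqrt{2\pi})^{-1}t^{-3/2}y^{-1}$. Call such individuals peaks. Soon after a peak, its value is spread over very many lines of descent, and a controller who has to choose one of them loses nearly all of it. The controller should therefore hop from peak to peak, with gaps of at most $k$. The best peak is found by looking at a whole window of generations before the horizon, and not just at the horizon itself.

The importance of rare high individuals with Cauchy-tailed values was recognised by Brunet, Derrida, Mueller and Munier \cite{BDMM}, and made rigorous in other problems in \cite{BBS,Ma,MaP}. That the maximum reaches $-\frac12\log n$ at exceptional times is due to Hu and Shi \cite{HS}. Our main task is to show that no strategy improves on hopping, even in the constant term.

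From now on $k$ is large, and
\[
L=\log k,\qquad b=\lceil\sqrt k\rceil,\qquad m=\lfloor k/\sqrt L\rfloor.
\]
The positive constants $c,C$ do not depend on $k$. A \emph{line} is a set of individuals obtained by stopping each line of descent at a bounded stopping time of its own positions, possibly keeping only those whose path has a given property. Given the marks revealed before a line, the subtrees of its members are independent copies of the whole tree.

We use three known results. The first is the many-to-one principle \cite{Shi}. There is a centred random walk $S$, with variance $\sigma^2$ and with exponential moments near the origin, such that for a line $\LL$ given by a stopping time $\tau$, and a root at $x$,
\begin{equation}\label{m21}
\E\sum_{v\in\LL}e^{V(v)}F(\text{path to }v)=e^x\,\E F(x+S_0,\ldots,x+S_\tau).
\end{equation}

The second is Nagaev's Berry--Esseen bound for the maximum of a random walk with finite third moment \cite{Na}. With $\tau_z=\inf\{n:S_n>z\}$, it states that, uniformly in $z\ge0$ and $t>0$,
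\begin{equation}\label{nagaev}
\P(\tau_z>t)=\int_t^\infty h_z(y)\,\dd y+O(t^{-1/2}),\qquad h_z(y)=\frac{z\,e^{-z^2/(2\sigma^2y)}}{\sigma\sqrt{2\pi}\,y^{3/2}}.
\end{equation}
In particular $\P(\tau_z>t)\le C(1+z)t^{-1/2}$. Integration by parts gives, for $\rho\ge0$ and $k/2\le s\le t$,
\begin{equation}\label{window}
\E[e^{\rho\tau_z};s<\tau_z\le t]=\int_s^te^{\rho y}h_z(y)\,\dd y+O(e^{\rho t}k^{-1/2}).
\end{equation}

The third concerns the derivative martingale $-\sum_{|v|=n}V(v)e^{V(v)}$. Under (A2) it converges almost surely to some $D\in(0,\infty)$, and $D=\sum_{|v|=1}e^{V(v)}D_v$, where $D_v$ is the corresponding limit for the subtree of $v$; see \cite{BK,Ai}. Buraczewski, Iksanov and Mallein \cite{BIM} prove, under conditions weaker than (A2), that as $y\to\infty$
\begin{equation}\label{tail}
\E[D;D\le y]=\log y+\text{const}+o(1),\qquad\text{and hence}\qquad y\,\P(D>y)\to1.
\end{equation}

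A \emph{configuration} is a countable family $\x=(x_i)$ of positions, and we identify a set of individuals with its configuration. For a fixed $\beta\in(0,1)$ put
\[
W(\x)=\sum_ie^{x_i},\quad Z(\x)=\sum_i(1+|x_i|)e^{x_i},\quad D(\x)=\sum_ie^{x_i}D_i,\quad \Psi(\x)=\E[D(\x)^\beta],
\]
where the $D_i$ are independent copies of $D$. For a set of individuals $A$ we take $D(A)=\sum_{v\in A}e^{V(v)}D_v$. This is unchanged when $A$ is replaced by its descendants in a later generation. The function $\Psi$ is increasing and subadditive in $\x$, and a shift by $y$ multiplies it by $e^{\beta y}$.

\begin{lemma}\label{values}
Write $W$, $Z$, $\Psi$ for the values at a configuration $\x$.
\begin{itemize}
\item[(a)] $\Psi\le C\sum_ie^{\beta x_i}$ and $\Psi\le C(Z^\beta+Z)$. Also $\P(D(\x)>y)\le CZ/y$ for $y\le1$.
\item[(b)] $\Psi\ge c\,e^{\beta x_i}$ for every $i$. If $\Psi\le1$, then $Z\le C$.
\item[(c)] If $Z<\infty$ and $x_i\le0$ for all $i$, then for $y>0$ and $0<\eps\le1$,
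\[
\P\big(|D(\x)-Z|>\eps y+(C+|\log y|)W\big)\le\frac{CW}{\eps^2y}.
\]
\end{itemize}
\end{lemma}

\pf Let $X_i=e^{x_i}D_i$. By (\ref{tail}),
\[
\P(X_i>y)\le Ce^{x_i}/y,\qquad \E[X_i;X_i\le y]=e^{x_i}\big(\log^+(ye^{-x_i})+O(1)\big).
\]
In particular $\E[X_i\wedge1]\le C(1+|x_i|)e^{x_i}$, and the reverse inequality holds, with another constant, when $x_i$ is bounded above.

The first bound in (a) is subadditivity. For the second, use
\[
D(\x)^\beta\le\Big(\sum_iX_i\wedge1\Big)^\beta+\sum_iX_i^\beta\mathbf 1_{\{X_i>1\}}
\]
and Jensen's inequality. For the third, use $D(\x)\wedge1\le\sum_iX_i\wedge1$.

The first claim in (b) is clear. If $\Psi\le1$, it gives $x_i\le C$, and so $\E e^{-D(\x)}\le e^{-cZ}$. On the other hand $\E e^{-D(\x)}\ge\frac12\exp(-2^{1/\beta})$, by Markov's inequality.

For (c), the probability that some $X_i$ exceeds $y$ is at most $CW/y$. The sum of the $X_i\mathbf 1_{\{X_i\le y\}}$ has mean within $(C+|\log y|)W$ of $Z$, and variance at most $CyW$. Now apply Chebyshev's inequality.
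\QED

We record two consequences of (a). If $A$ is a line with $\E Z(A)\le1$, and $A'$ is the set of its descendants in a later generation, then
\begin{equation}\label{crude}
\E\Psi(A')=\E\Psi(A)\le C(\E Z(A))^\beta.
\end{equation}
If $(A_f)$ are random configurations with $\E\sum_fZ(A_f)^2\le1$, then
\begin{equation}\label{supf}
\E\sup_f\Psi(A_f)\le C\Big(\E\sum_fZ(A_f)^2\Big)^{\beta/2}.
\end{equation}

The next lemma says that, below a low barrier, the population cannot build up much value.

\begin{lemma}\label{second}
Let $y\le-1$ and $n\le k$, and start from a configuration $\x$ with all $x_i\le y$. Let $\LL$ be the line on which each line of descent is stopped when it first exceeds $y$, or at generation $n$ if this comes first. Then
\[
\E[Z(\LL)^2]\le Ck^3Z(\x)\big(Z(\x)+|y|e^y\big).
\]
\end{lemma}

\pf Give $v$ the weight $g(v)=(1+|V(v)|+(n-|v|)\E|S_1|)e^{V(v)}$, and let $M_j$ be the total weight of the line obtained by stopping also at generation $j$. By (\ref{m21}), $(M_j)$ is a supermartingale. Moreover $M_0\le CkZ(\x)$ and $M_n\ge Z(\LL)$. A child of $v$ with displacement $\Delta$ has weight at most $g(v)(1+|\Delta|)e^\Delta$. So, by (A2), the total weight of the children of $v$ has conditional second moment at most $Cg(v)^2$. An unstopped individual has $g(v)\le Ck|y|e^y$. Therefore
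\[
\E[M_{j+1}^2\mid\G_j]\le M_j^2+Ck|y|e^yM_j,
\]
and we sum over $j<n$.
\QED

The following lemma shows that, $b$ generations after a given individual, almost all of its value is carried by descendants which are very low.

\begin{lemma}\label{cooling}
Start from one individual at $x\le L$, put $z=(1+|x|)e^x$, and let $b\le s\le k$. Stop each line of descent at the first generation $j\le s$ at which either $V>L$, or else $j\ge b$ and $V>-L^3$. Let $A$ be the set of stopped individuals with $V>L$, and $J$ the set of the other stopped individuals. Let $G$ be the set of individuals of generation $s$ whose line of descent has not been stopped, and divide it into families $G^f$ according to the ancestor in generation $b$. Then
\begin{gather*}
\P(A\ne\emptyset)\le e^x/k,\qquad \E\Psi(A)\le Ck^{\beta-1}e^x,\qquad \E[Z(J)+W(G)]\le CL^4k^{-1/4}z,\\
\E Z(G)\le Ckz,\qquad \E\sum_fZ(G^f)^2\le e^{-L^3/2}z.
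\end{gather*}
\end{lemma}

\pf By (\ref{m21}), $\E W(A)\le e^x$, and each member of $A$ has $e^V>k$. This gives the first two bounds. The lines of descent leading to $J\cup G$ do not exceed $L$ up to generation $b$, so
\[
\E W(J\cup G)\le e^x\P(\tau_{L-x}>b)\le CLk^{-1/4}z.
\]
As $|V|\le L^3$ on $J$, the third bound follows. The fourth holds for the whole of generation $s$, and also for generation $b$, by (\ref{m21}). For the last, apply Lemma \ref{second} with $y=-L^3$ to each unstopped individual of generation $b$.
\QED

We shall often start from a configuration $\x$ lying below $-L^2$, and consider the line of first passage above $-L^2$ within $k$ generations. Call a member of this line \emph{regular} if $V\le-L^2/2$. An irregular member has just made a jump larger than $L^2/2$. Since $S_1$ has exponential moments, (\ref{m21}) gives
\begin{equation}\label{irregular}
\E Z(\text{irregular members})\le e^{-cL^2}W(\x).
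\end{equation}

We can now define the strategy which turns out to be asymptotically optimal for $\beta<1$. Fix $\kappa\in\mathbb R$ and put
\begin{equation}\label{rho}
\rho=\frac{\frac12L+\log L+\kappa}{k},\qquad
\lambda=e^\kappa\sqrt{\frac{2}{\pi\sigma^2}}=\lim_{k\to\infty}\frac{e^{\rho k}}{\rho\,\sigma\sqrt{2\pi}\,k^{3/2}}.
\end{equation}
The controller keeps a reference level $\eta$, and in the description below all positions are measured from $\eta$. For an individual $v$, let $G(v)$ be the set of its descendants $b$ generations later with positions in $[-k^{1/3},-L^3]$, and let $\zeta(v)=Z(G(v))$.

If $\zeta(v)\ge1/k$, to \emph{load at $v$} means to move to $v$, to put $G=G(v)$, and to replace $\eta$ by $\eta+\log(\zeta(v)\wedge1)$. This shifts positions up by at most $L$. After loading,
\begin{equation}\label{loaded}
G\text{ lies in }[-k^{1/3},-L^3/2],\qquad Z(G)\ge1-L^{-2}.
\end{equation}
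The controller stands at an individual $w$ and is either loaded or empty. It starts empty at the root, and repeats the following.

\begin{itemize}
\item \emph{If empty}, take $\eta$ to be the position of $w$. Load at $w$ if $\zeta(w)\ge1/k$. Otherwise move to the highest descendant of $w$ born $b$ generations later, and remain empty.
\item \emph{If loaded}, set aside one member of $G$ as a reserve. The \emph{candidates} are the regular members $v$ of the line of first passage above $-L^2$ issued from the rest of $G$, whose number $t_v$ of generations after $G$ lies in $(k-m,k-2b]$. Let
\[
X=\max_ve^{\rho t_v}(\zeta(v)\wedge1),
\]
with $X=0$ if there is no candidate. If $X\ge k^{-1/4}$, load at a maximiser; it has $\zeta(v)\ge1/k$. Otherwise move to the reserve and become empty.
\end{itemize}

Each decision uses only generations up to $|w|+k$, so this is a strategy. We call it the \emph{hopping strategy} with parameter $\kappa$. At the start of each move, the subtree of $w$ (if empty) or the subtrees of the members of $G$ (if loaded) have not been inspected. They are therefore independent copies of the tree.

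Finally, with $\gamma_E$ denoting Euler's constant, let
\[
\kappa_\beta=\frac12\log\frac{\pi\sigma^2}{2}-\frac{\log\Gamma(1-\beta)}{\beta}\quad(0<\beta<1),\qquad
\kappa_0=\frac12\log\frac{\pi\sigma^2}{2}-\gamma_E,
\]
and let $a^*=0.8540\ldots$ be the zero of
\[
F(a)=a\int_0^1e^{as}s^{-1/2}\,\dd s-e^a.
\]
The zero is unique, since $F(0)=-1$ and $F'(a)=\frac12\int_0^1e^{as}s^{-1/2}\dd s$. Our main result is the following.

\begin{theorem}\label{main}
Suppose that {\rm(A2)} holds, and let $k\to\infty$.
\begin{itemize}
\item[(i)] If $0\le\beta<1$, then
\[
r_k(\beta)=\frac1k\Big(\frac12\log k+\log\log k+\kappa_\beta+o(1)\Big).
\]
For every $\kappa>\kappa_\beta$ and all large $k$, the hopping strategy with parameter $\kappa$ has loss at most $(\frac12\log k+\log\log k+\kappa)/k$.
\item[(ii)] $k\,r_k(1)\to a^*$.
\item[(iii)] If $\beta>1$, then $k^{-1}\log r_k(\beta)\to2\psi(\max\{1,\beta/2\})-\psi(\beta)<0$.
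\end{itemize}
In particular, consider problem {\rm(\ref{problem})} for any homogeneous fragmentation as above, assuming {\rm(A1)} if $p=0$, and let $\beta=p/(1+\bar p)$. Then the asymptotics in {\rm(i)} and {\rm(ii)} hold for $(1+\bar p)(\Lambda_k(p)-\Lambda_\infty(p))$, with $\sigma=\bar\sigma$. For $p>1+\bar p$,
\[
\frac1k\log\big(\Lambda_k(p)-\Lambda_\infty(p)\big)\to-p\big(\Lambda_\infty(p/2)-\Lambda_\infty(p)\big).
\]
\end{theorem}

The theorem is asymptotic, and we do not identify an exactly optimal line for fixed $k$. The constant $a^*$ is the one that governs the longest excursion of a random walk \cite{CER}, for a reason that will be clear from the proof. Part (iii) is an analogue of the random coding exponents of Gallager \cite{Ga} and Forney \cite{Fo}, and its proof uses Gallager's bound.

\section{Proof of Theorem \ref{main}}

The statements about fragmentations follow from (i)--(iii) and Lemma \ref{reduction}; the time step $h$ cancels. Part (i) follows from Lemmas \ref{achieve} and \ref{verify} below. To extend the latter to $\beta=0$, note that $r_k(0)\ge r_k(\beta)$ for $0<\beta<1$ by Jensen's inequality, and that $\kappa_\beta\to\kappa_0$ as $\beta\to0$. Parts (ii) and (iii) are Lemmas \ref{critical} and \ref{super}. Until the end of the proof of Lemma \ref{verify}, $\rho$ and $\lambda$ are given by (\ref{rho}). Note that
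\begin{equation}\label{balance}
\Gamma(1-\beta)\lambda^\beta=e^{\beta(\kappa-\kappa_\beta)},\qquad\log\lambda+\gamma_E=\kappa-\kappa_0.
\end{equation}

We first check that $\zeta(v)$ is a good proxy for the value of $v$.

\begin{lemma}\label{proxy}
Let $v$ have position $x\in[-L^2,0]$. For large $k$ and all $y\in[1/k,1]$,
\[
\P(\zeta(v)>y)\ge\P\big(e^xD>(1+3/L)y\big)-k^{-1/5}e^x/y.
\]
\end{lemma}

\pf Apply Lemma \ref{cooling} with $s=b$. Split $G$ into its part $G''$ below $-k^{1/3}$ and the remainder $G'$. Then $\zeta(v)\ge Z(G')$ and
\[
e^xD_v=D(A)+D(J\cup G'')+D(G').
\]
Since $\E|S_b|^q\le C_qk^{q/4}$ for every $q\ge2$, we have $\E Z(G'')\le e^x/k$. Now use Lemma \ref{cooling}, Markov's inequality, and parts (a) and (c) of Lemma \ref{values} with $\eps=1/L$. Outside an event of probability $O(L^8k^{-1/4}e^x/y)$, we have
\[
A=\emptyset,\qquad D(J\cup G'')\le y/L,\qquad D(G')\le Z(G')+2y/L.
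\]
The result follows.
\QED

\begin{lemma}\label{achieve}
Let $0\le\beta<1$ and $\kappa>\kappa_\beta$. For large $k$, the hopping strategy has loss at most $\rho$.
\end{lemma}

\pf Consider a move made when loaded, and let $Y=\sum_ve^{V(v)+\rho t_v}$, summed over the candidates. A member of $G$ at $x$ lies at distance $z=|x|-L^2$ below $-L^2$. By (\ref{loaded}), $z=(1+o(1))(1+|x|)$ and $z=o(\sqrt k)$, and also $W(G)\le2L^{-3}Z(G)$. Moreover $e^{\rho k}k^{-1/2}=O(L)$, $\rho m\to\infty$ and $\rho b\to0$. Hence (\ref{m21}), (\ref{window}) and (\ref{irregular}) give
\[
\E Y\ge(\lambda-o(1))Z(G).
\]
The members of $G$ contribute independently to $Y$. Applying Lemma \ref{second} to each of them, with $y=-L^2$, gives $\mathrm{Var}\,Y\le Ck^5e^{-L^2}Z(G)$. So $Y\ge\lambda-o(1)$, except with probability at most $e^{-L^2/2}$.

Given the candidates, the $\zeta(v)$ are independent. For $y\in[k^{-1/4},k^{1/4}]$ we have $ye^{-\rho t_v}\in[1/k,1)$. As $V(v)\le-L^2/2$, Lemma \ref{proxy} and (\ref{tail}) show that $\zeta(v)>ye^{-\rho t_v}$ with probability at least $(1-o(1))e^{V(v)+\rho t_v}/y$. Thus, uniformly over loaded states and over $y$ in this range,
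\begin{equation}\label{frechet}
\P(X\le y)\le e^{-(\lambda-o(1))/y}+e^{-L^2/2}.
\end{equation}
A random variable with distribution function $e^{-\lambda/y}$ has $\beta$-th moment $\Gamma(1-\beta)\lambda^\beta$, and its logarithm has mean $\log\lambda+\gamma_E$. Integrating (\ref{frechet}) and using (\ref{balance}), we obtain
\begin{equation}\label{gain}
\begin{aligned}
\E[X^\beta;X\ge k^{-1/4}]&\ge e^{\beta(\kappa-\kappa_\beta)}-o(1)&&\text{if }\beta>0,\\
\E[\log X;X\ge k^{-1/4}]&\ge\kappa-\kappa_0-o(1).
\end{aligned}
\end{equation}

Now return to absolute positions. Define the \emph{score} of the controller to be $\eta+\rho|w|$ when it is loaded, and $V(w)+\rho|w|-k$ when it is empty. From a loaded state, the score increases by at least $\log X$ if $X\ge k^{-1/4}$. Otherwise, which happens with probability at most $2e^{-L^2/2}$, it decreases by at most $2k$. From an empty state, the controller loads with probability $1-o(1)$, by Lemma \ref{proxy} with $x=0$ and $y=1/L$, and the score then increases by at least $k-L$. Otherwise the score changes by at least the displacement of the highest descendant. Under (A2)(iv), the negative part of that displacement has mean at most $Cb$.

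By (\ref{gain}), for large $k$, the score is a submartingale if $\beta=0$, and $\exp(\beta\cdot\text{score})$ is a submartingale if $\beta>0$. Stop at the first move after which $|w|>n-2k$. This happens after a bounded number of moves, and then $|w|+b\le n$. Finish by following highest children up to generation $n$, from $w$ if empty and from a member of $G$ if loaded. Optional stopping gives
\[
\E V(u_n)\ge-\rho n-C_k\quad(\beta=0),\qquad \E e^{\beta V(u_n)}\ge e^{-\beta\rho n}/C_k\quad(\beta>0),
\]
with $C_k$ independent of $n$.
\QED

We come to the main step, which is a verification argument. An arbitrary strategy may hold several options open at once. We deal with this by splitting the population into pieces and adding up what each piece can earn. A crude bound suffices for all pieces but one.

\begin{lemma}\label{verify}
Let $0<\beta<1$ and $\kappa<\kappa_\beta$. For large $k$, we have $\sup_ne^{\beta\rho n}U_n<\infty$, and so $r_k(\beta)\ge\rho$.
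\end{lemma}

\pf We enlarge the problem. The walk may start from any configuration $\x$, in which case $u_0$ is one of the initial individuals and is $\G_k$-measurable. The controller may also give up, with reward zero. Put $R_n=e^{\beta(V(u_n)+\rho n)}$, and fix $N$. Let $\alpha$ be the least constant such that
\begin{equation}\label{alpha}
\E R_n\le\alpha\Psi(\x)
\end{equation}
for all $n\le N$, all $\x$ and all strategies.

For a configuration which is divided into families $\x^f$, define
\[
\Xi(\x)=\Psi(\x)+\big(k^{1/8}W(\x)\big)^\beta+e^{2\beta L^2}\sup_f\Psi(\x^f).
\]
This is close to $\Psi(\x)$ when most of the value lies far down and every family is very small. Let $\alpha'$ be the least constant such that
\begin{equation}\label{alphaprime}
\E R_n\le\alpha'e^{\beta\rho(T-k)}\Xi(\x)
\end{equation}
for all $n\le N$, all divided configurations, all integers $T\in[k-m,k]$, and all strategies for which $u_0$ is confined to a $\G_T$-measurable family. Both inequalities are invariant under shifts of $\x$.

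By Lemma \ref{values}(b), $R_n\le Ce^{\beta\rho n}\Psi(\text{generation }n)$, and so $\E R_n\le Ce^{\beta\rho n}\Psi(\x)$. Hence $\alpha$ and $\alpha'$ are finite. Also, for $n\le k$, both inequalities hold with the constant $K=Ce^{2\beta\rho k}$. We shall bound $\alpha$ independently of $N$. The terms $o(1)$ below are uniform in $N$, $n$, $\x$, $T$ and the strategy.

Let $t\le n$, and let $A$ be a $\G_t$-measurable subset of generation $t$. Given $\G_t$, follow the given strategy if $u_t\in A$, and give up otherwise. This is a strategy for the walk started from $A$, the other subtrees acting as independent randomness. Therefore
\begin{equation}\label{restart}
\E[R_n;u_t\in A\mid\G_t]\le\alpha e^{\beta\rho t}\Psi(A).
\end{equation}
Suppose also that $A$ is divided into families according to the ancestor in a $\G_t$-measurable generation $j\in[t-m,t]$. The family of $u_t$ is determined within $j+k-t$ further generations, and so
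\begin{equation}\label{restartprime}
\E[R_n;u_t\in A\mid\G_t]\le\alpha'e^{\beta\rho j}\Xi(A).
\end{equation}

\medskip
\emph{Step 1: $\alpha\le K+2\alpha'$.} Let $n>k$ and $\Psi(\x)=1$, so that $\sup_ix_i\le C$ and $Z(\x)\le C$. Apply Lemma \ref{cooling} with $s=b$ to each initial individual, and let $A$, $J$, $G$ be the unions of the resulting sets. By that lemma and (\ref{crude}), the descendants of $A\cup J$ in generation $b$ have $\E\Psi=o(1)$. Divide $G$ into singletons. Then
\[
\E\Xi(G)\le1+C(L^4k^{-1/8})^\beta+Ce^{2\beta L^2-\beta L^3}=1+o(1).
\]
Since $\rho b\to0$, (\ref{restart}) and (\ref{restartprime}) give $\E R_n\le o(1)\alpha+(1+o(1))\alpha'$. The claim follows for large $k$.

\medskip
\emph{Step 2: a bound for $\alpha'$.} Let $n>k$ and $\Xi(\x)=1$. Apply Lemma \ref{values}(b) to each family, shifted up by $2L^2$. Apply Lemma \ref{values}(c) to $\x$, with $y=1$ and $\eps=k^{-1/32}$, and recall that $\Psi(\x)\le1$. We obtain
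\begin{equation}\label{state}
\sup_ix_i\le-2L^2+C,\quad Z(\x^f)\le CL^2e^{-2L^2},\quad W(\x)\le k^{-1/8},\quad Z(\x)\le1+o(1).
\end{equation}
Write $\mu=e^{\beta\rho(T-k)}$, so that $\mu=k^{-o(1)}$ and $e^{\beta\rho T}=\mu k^{\beta/2+o(1)}$. Call a contribution to $\E R_n$ \emph{negligible} if it is $o(1)\mu(\alpha+\alpha')$.

Let $\HH$ be the line of first passage above $-L^2$ within $T$ generations. Let $\mathcal C$ be the set of its regular members with generation in $(T-m,T-b]$; this set is finite. Split the rest of $\HH$ into $\HH_1$, consisting of generations up to $k/8$, then $\HH_2$, consisting of generations in $(k/8,T-m]$, and the remainder $\HH_3$. By (\ref{m21})--(\ref{window}), (\ref{irregular}) and (\ref{state}),
\begin{equation}\label{masses}
\E Z(\HH_1)\le CL^2k^{-1/8},\quad \E Z(\HH_2\cup\mathcal C)\le CL^2k^{-1/2},\quad \E Z(\HH_3)\le CL^2k^{-5/8}.
\end{equation}
For $v\in\mathcal C$, apply Lemma \ref{cooling} to the subtree of $v$, with $s=T-|v|$, and call the resulting sets $A_v$, $J_v$, $G_v$. Call an individual of generation $T$ \emph{cold} if it does not descend from $\HH$. Every individual of generation $T$ is cold, or lies in some $G_v$, or descends from one of the sets $\HH_i$, $A_v$, $J_v$. We treat these possibilities in turn.

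\smallskip
(a) \emph{Descendants of $\HH_1$, $\HH_2$, $\HH_3$.} Use (\ref{restart}) with $t=\lfloor k/8\rfloor$, $T-m$ and $T$ respectively, followed by (\ref{crude}) and (\ref{masses}). The contribution is at most
\[
C\alpha\mu\Big\{\big(k^{-1/16+o(1)}\big)^\beta+\big(L^3e^{-\rho m}\big)^\beta+\big(k^{-1/8+o(1)}\big)^\beta\Big\}.
\]
This is negligible, because $\rho m\sim\sqrt L/2$.

\smallskip
(b) \emph{Descendants of the $A_v$ and $J_v$.} By Lemma \ref{cooling}, (\ref{crude}), (\ref{masses}) and (\ref{restart}) with $t=T$, these contribute at most
\[
\alpha\mu k^{\beta/2+o(1)}\big(k^{\beta-3/2}+k^{-3\beta/4}\big).
\]
This is negligible, because $0<\beta<1$.

\smallskip
(c) \emph{Cold individuals, and all but one $G_v$ in each family.} If some member of $\mathcal C$ descends from the family $f$, let $v_f$ be one of those with the largest $Z(G_v)$. Let $Q_f$ consist of the cold descendants of $f$, together with the sets $G_v$ for the other members $v$ of $\mathcal C$ descending from $f$. For non-negative numbers $z_v$ we have $(\sum z_v-\max z_v)^2\le\sum_{v\ne v'}z_vz_{v'}$. Given $\HH$ and the cold individuals, the $G_v$ are independent, and $\E Z(G_v)\le CkZ(\{v\})$. Hence
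\[
\E[Z(Q_f)^2]\le Ck^2\,\E[Z(\LL_f)^2],
\]
where $\LL_f$ is the line of Lemma \ref{second} issued from $\x^f$, with $y=-L^2$ and $n=T$. By that lemma and (\ref{state}), $\E\sum_fZ(Q_f)^2\le e^{-L^2/2}$. By (\ref{supf}),
\[
\E\sup_f\Psi(Q_f)\le Ce^{-\beta L^2/4}.
\]
The controller has chosen its family $f^*$ by generation $T$. So (\ref{restart}) applies to the single set $Q_{f^*}$, and its contribution is negligible.

\smallskip
(d) \emph{The set $G_{v_{f^*}}$.} Apply (\ref{restartprime}) with $t=T$ and $j=|v_{f^*}|+b$. The contribution is at most
\[
(1+o(1))\,\alpha'\,\E\max_{v\in\mathcal C}e^{\beta\rho|v|}\Xi(G_v).
\]
By Lemma \ref{cooling}, (\ref{supf}) and (\ref{masses}), the second and third terms in the definition of $\Xi$ account for at most
\[
C\alpha'\mu k^{\beta/2+o(1)}\big(k^{-5\beta/8}+e^{2\beta L^2-\beta L^3/4}\big),
\]
which is negligible. For the first term we have $\Psi(G_v)\le\E[(e^{V(v)}D_v)^\beta\mid\G_T]$. A maximum of conditional expectations is at most the conditional expectation of the maximum, so
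\[
\E\max_{v\in\mathcal C}e^{\beta\rho|v|}\Psi(G_v)\le\mu\,\E\max_{v\in\mathcal C}(g_vD_v)^\beta,\qquad g_v=e^{V(v)+\rho(|v|+k-T)}.
\]
The weights satisfy $g_v\le e^{\rho k-L^2/2}\to0$. By (\ref{m21}), (\ref{window}) and (\ref{state}),
\[
\E\sum_{v\in\mathcal C}g_v\le\frac{Z(\x)\,e^{\rho k}}{\rho\,\sigma\sqrt{2\pi}\,(T-m)^{3/2}}+CW(\x)\,e^{\rho k}k^{-1/2}\le\lambda+o(1).
\]
Given $\HH$, the $D_v$ are independent copies of $D$. Fix $\eps>0$. By (\ref{tail}) and Jensen's inequality, uniformly in $y\ge\eps$,
\[
\P\Big(\max_{v\in\mathcal C}g_vD_v>y\Big)\le1-\E\exp\Big(-\frac{1+o(1)}{y}\sum_{v\in\mathcal C}g_v\Big)\le1-e^{-(\lambda+o(1))/y}.
\]
Integrating, and then letting $\eps\to0$, we get $\E\max_v(g_vD_v)^\beta\le\Gamma(1-\beta)\lambda^\beta+o(1)$.

\medskip
Adding up (a)--(d) and using (\ref{balance}), we have shown that
\[
\alpha'\le\max\Big\{K,\ \big(e^{\beta(\kappa-\kappa_\beta)}+o(1)\big)\alpha'+o(1)\alpha\Big\}.
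\]
Since $\kappa<\kappa_\beta$ and both constants are finite, this inequality and Step 1 give $\alpha\le CK$ for large $k$, whatever the value of $N$. Now take $\x=\{0\}$ in (\ref{alpha}).
\QED

For $\beta\ge1$ we need two further tools. The first is the one-individual version of (\ref{restart}), which is proved in the same way:
\begin{equation}\label{linear}
\E[e^{\beta V(u_n)};u_{|v|}=v\mid\G_{|v|}]\le e^{\beta V(v)}U_{n-|v|},\qquad|v|\le n.
\end{equation}
The second is the spinal change of measure \cite{Ly,Shi}. Under $\Q_\beta$ the tree has a distinguished line of descent $(\omega_n)$, the spine, and for $\G_n$-measurable $H\ge0$ and $|v|=n$,
\[
\Q_\beta[H;\omega_n=v]=\E[He^{\beta V(v)-n\psi(\beta)}].
\]
Let a \emph{step} consist of the mark of $\omega_t$, the choice of $\omega_{t+1}$, and the subtrees of the siblings of $\omega_{t+1}$. The steps are independent and identically distributed, and the subtrees of the siblings are ordinary copies of the tree. Under $\Q_1$, $V(\omega_n)$ is the random walk $S$. At $\beta=1$ the problem is thus to keep track of the spine. We show that, in essence, this can be done exactly as long as no excursion of the spine below its maximum lasts longer than $k$.

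\begin{lemma}\label{critical}
$k\,r_k(1)\to a^*$.
\end{lemma}

\pf Now let $\rho=a/k$ with $a>0$ fixed. Put $H=L^3$ and $\delta=(H/\sigma)\sqrt{2/(\pi k)}$. We have
\[
\E[e^{\rho\tau_H};\tau_H\le T]=1-e^{\rho T}\P(\tau_H>T)+\int_0^T\rho e^{\rho t}\P(\tau_H>t)\,\dd t.
\]
By (\ref{nagaev}) and dominated convergence, it follows that for $T\sim k$
\begin{equation}\label{ladder}
\E[e^{\rho\tau_H};\tau_H\le T]=1+\delta(F(a)+o(1)).
\end{equation}

Suppose first that $a<a^*$. Let $T=k+m$ and $\alpha=\max_{n\le N}e^{\rho n}U_n$. For $T<n\le N$ we bound $\E e^{V(u_n)+\rho n}$ by means of (\ref{linear}), distinguishing three kinds of lines of descent.

Those which exceed $H$ by generation $T$ contribute at most $\alpha$ times (\ref{ladder}).

Next come those which do not exceed $H$ by generation $T$, but are above $-L^2$ at some generation in $[m,T]$. Use (\ref{linear}) at generation $T$, then (\ref{m21}), and the Markov property of $S$ at the first such generation. They contribute at most
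\[
C\alpha\big\{\P(T<\tau_H\le T+m)+\P(\tau_H>m)\P(\tau_{H+L^2}>m)\big\}=o(\delta)\alpha.
\]

The remaining ones are at or below $-L^2$ throughout $[m,T]$. For $|v|=m$, let $Q_v$ be the set of descendants of $v$ in generation $T$ that are of this kind. Lemma \ref{second} gives $\E\sum_vZ(Q_v)^2\le e^{-L^2/2}$. As $u_m$ is $\G_T$-measurable, the contribution is at most $C\alpha\,\E\sup_vW(Q_v)=o(\delta)\alpha$.

Since $F(a)<0$, the total is strictly less than $\alpha$ for large $k$. The maximum defining $\alpha$ is therefore attained at some $n\le T$, so $\alpha\le e^{\rho T}$ for every $N$. Thus $r_k(1)\ge a/k$.

Suppose now that $a>a^*$, and use the following strategy with horizon $n$. For $t<n-k$, let $u_{t+1}$ be the child of $u_t$ whose subtree contains the highest individual of generations $t+1,\ldots,t+k$. For $t\ge n-k$, take the highest child. Then $u_n$ is $\G_n$-measurable, and $\E e^{V(u_n)}=\Q_1(u_n=\omega_n)$.

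Call the step from $\omega_t$ \emph{quiet} if no individual in the subtrees of the siblings of $\omega_{t+1}$ is above $V(\omega_t)+L^2$. By (\ref{m21}), the walk started at $x$ ever exceeds $y$ with probability at most $e^{x-y}$. With (A2)(ii), this shows that a step fails to be quiet with probability at most $Ce^{-L^2}$. For $t<n-k$, if $u_t=\omega_t$, the step is quiet, and the spine exceeds $V(\omega_t)+L^2$ within the next $k$ generations, then $u_{t+1}=\omega_{t+1}$.

Divide the spine into cycles of two stages. In the first stage we wait until it has risen by more than $H$, and in the second until it has risen by more than a further $L^2$. A cycle is \emph{good} if its stages last at most $k-m$ and $m$ generations respectively, and all its steps are quiet. We have $\P(\tau_{L^2}>m)=o(\delta)$. So by (\ref{ladder}), for large $k$,
\[
\Q_1[e^{\rho\cdot\text{length}};\text{good}]\ge1+\delta(F(a)+o(1))>1.
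\]
The cycles are independent. By optional stopping, with probability at least $e^{-\rho n}$ all cycles are good up to and including the first that ends after generation $n-2k$. That cycle ends by generation $n-k$. Fix a small $\eps>0$. With conditional probability at least $c^{2k}$, each remaining step up to generation $n$ is quiet, goes to the highest child, and rises by at least $\eps$.

On this event, from every $t<n-k$ the spine rises by more than $L^2$ within $k$ generations. Indeed, if $t$ lies in a stage of a cycle, this happens by the end of the next stage, or within $O(L^2)$ of the final steps; and if $t$ is among the final steps it holds because $\eps k>L^2$. So $u_n=\omega_n$. Hence $U_n\ge c^{2k}e^{-\rho n}$ and $r_k(1)\le a/k$.
\QED

\begin{lemma}\label{super}
Let $\beta>1$, $\theta=\max\{1,\beta/2\}$ and $E=\psi(\beta)-2\psi(\theta)$. Then $E>0$ and $k^{-1}\log r_k(\beta)\to-E$.
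\end{lemma}

\pf That $E>0$ follows from (A2)(i) and the strict convexity of $\psi$.

For the upper bound on the loss, let $u_{t+1}$ be the child of $u_t$ with the highest descendant in generation $t+1+k$. Let $A_t$ be the event that some sibling of $\omega_{t+1}$ has a descendant in that generation which is at least as high as the spine. Put $q=\beta/\theta-1\in(0,1]$. The indicator of $A_0$ is at most $(\sum_ve^{\theta(V(v)-V(\omega_{k+1}))})^q$, the sum being over the descendants of the siblings in generation $k+1$. By Jensen's inequality and (A2)(ii),
\[
\eps_k:=\Q_\beta(A_0)\le Ce^{k(q\psi(\theta)+\psi(\beta-q\theta)-\psi(\beta))}=Ce^{-kE}.
\]
The event $A_t$ is independent of the family $\{A_s:|s-t|>k\}$. The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} therefore gives, for large $k$,
\[
p_n:=\Q_\beta(u_n=\omega_n)\ge(1-2\eps_k)^n.
\]
For $|v|=n$, let $Y_v$ be the sum of $e^{\beta(V(v')-V(v))-k\psi(\beta)}$ over the descendants $v'$ of $v$ in generation $n+k$. It is independent of $\G_n$, and has a finite second moment $C_k$. For any $M>0$,
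\[
p_n=e^{-n\psi(\beta)}\E[e^{\beta V(u_n)}Y_{u_n}]\le Me^{-n\psi(\beta)}U_n+C_k/M.
\]
Taking $M=2C_k/p_n$ gives $e^{-n\psi(\beta)}U_n\ge p_n^2/(4C_k)$. Hence $r_k(\beta)\le Ce^{-kE}$.

For the lower bound, let $x=\psi'(\theta)$ and $I=\theta x-\psi(\theta)\ge0$, and fix $\eps>0$. Let $N_k$ count the individuals of generation $k$ whose line of descent stays within $\eps k$ of $j\mapsto xj$. The spinal change of measure with parameter $\theta$ and the law of large numbers give $\E N_k\ge\frac12e^{-kI-\theta\eps k}$ for large $k$. By (A2)(ii), the expected number of pairs of such individuals whose last common ancestor is in generation $j$ is at most $Ce^{-jI-2(k-j)I+5\theta\eps k}$. The second moment method now gives $\P(N_k\ge1)\ge e^{-kI-C\eps k}$.

For $|v|=1$, let $\Sigma_v$ be the sum of $e^{\beta V}$ over the descendants of $v$ in generation $k+1$. With positive probability, the root has two children above a fixed level. Since $(\beta-2\theta)x=0$,
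\[
\E\Big[\sum_v\Sigma_v-\max_v\Sigma_v\Big]\ge c\,e^{\beta(x-\eps)k}\,\P(N_k\ge1)^2\ge e^{k(2\psi(\theta)-C\eps)}.
\]
As $u_1$ is $\G_{k+1}$-measurable, (\ref{linear}) gives
\[
U_{n+k+1}\le U_n\,\E\max_v\Sigma_v\le U_n\,e^{(k+1)\psi(\beta)}\big(1-e^{-k(E+C\eps)}\big).
\]
Therefore $\beta\,r_k(\beta)\ge(k+1)^{-1}e^{-k(E+C\eps)}$ for large $k$, and $\eps$ is arbitrary.
\QED

\end{document}
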